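\documentclass{amsart}
\usepackage{amssymb}
\usepackage{euscript}
\numberwithin{equation}{section}
\renewcommand{\subsection}[1]{\smallskip\noindent\refstepcounter{subsection}{\bf (\arabic{section}\alph{subsection}) #1.}}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{setup}[theorem]{Setup}
\newtheorem{conventions}[theorem]{Conventions}
\newcommand{\bC}{\mathbb C}
\newcommand{\bK}{\mathbb K}
\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\scrA}{\EuScript A}
\newcommand{\scrP}{\EuScript P}
\newcommand{\HF}{\mathit{HF}}
\newcommand{\CF}{\mathit{CF}}
\renewcommand{\hom}{\mathit{hom}}

\title{Lefschetz fibrations and strips with a pole}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Seidel showed that, for a Lefschetz fibration, fixed point Floer cohomology classes of the monodromy at infinity determine natural transformations from the Serre functor of the Fukaya category to the identity. We give a short proof, by counting pseudo-holomorphic strips whose projection to the base has a simple pole. Neither Hamiltonian Floer cohomology of the total space nor the BV operator is needed.
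\end{abstract}
\maketitle

\section{Introduction}
This note gives a direct proof of the main theorem of \cite{II}, which connects the monodromy of a Lefschetz fibration with the Serre functor of its Fukaya category. The required map will be written down in one step, as a count of pseudo-holomorphic strips.

\subsection{Symplectic geometry}
Let $\pi: E^{2n} \to \bC$ be an exact symplectic Lefschetz fibration whose fibre $M$ is a Liouville domain. Let $\scrA$ be the directed Fukaya $A_\infty$-algebra of a basis of Lefschetz thimbles, over any field $\bK$. We write $[\scrA,\scrA]$ for the dg category of $A_\infty$-bimodules, $\scrA$ for the diagonal bimodule, and $\scrA^\vee$ for its linear dual. Since $\scrA^\vee$ represents the Serre functor, a bimodule map $\scrA^\vee[-n] \to \scrA$ is a natural transformation from the shifted Serre functor to the identity. One such map is always present \cite{hochschild, I}. Others come from the fixed point Floer cohomology $\HF^*(\mu,\epsilon)$ of the monodromy $\mu$ along a large circle, where $\epsilon$ is the slope of the Hamiltonian perturbation at $\partial M$.

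\begin{theorem}[{Seidel \cite[Theorem 1.2]{II}}] \label{th:main}
Suppose that $\epsilon>0$ is smaller than the period of every closed Reeb orbit on $\partial M$. Then there is a canonical map
\begin{equation} \label{eq:main}
\Phi: \HF^{*+2}(\mu,\epsilon) \longrightarrow H^*\big(\hom_{[\scrA,\scrA]}(\scrA^\vee[-n],\scrA)\big).
\end{equation}
It respects the $\bZ/2$-gradings, and also the $\bZ$-gradings if the canonical bundle of $E$ is trivialized.
\end{theorem}

Canonical means that, once $\scrA$ is given, $\Phi$ depends on no further choices. In particular, it commutes with the continuation isomorphisms between different models of $\HF^*(\mu,\epsilon)$.

\subsection{The argument}
Rotating the thimbles by a half-turn at infinity, in one direction or the other, gives bimodules $\scrP_+ \simeq \scrA$ and $\scrP_- \simeq \scrA^\vee[-n]$. We take the equation for continuation strips $u$ from $\scrP_-$ to $\scrP_+$, and ask that $\pi \circ u$ have a simple pole at the midpoint of the strip. Near the pole, $u$ is a section over the end of the base, hence solves Floer's equation for $\mu$. Its limit is the input of \eqref{eq:main}.

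Two observations make this work. First, the total rotation by $2\pi$ exactly balances the pole, so that the maximum principle bounds $\pi \circ u$ (Lemma \ref{th:base}). Secondly, the only new degeneration occurs when the residue tends to zero, and a holomorphic plane splits off. The residue is a complex number, so this happens in codimension two and contributes nothing (Proposition \ref{th:generic}).

\subsection{Earlier work}
In \cite{II}, the map is a composite. A computation following McLean \cite{mclean} places $H^*(S^1) \otimes \HF^{*+2}(\mu,\epsilon)$ in a long exact sequence with Hamiltonian Floer cohomology groups of $E$. That sequence is partially split using the BV operator and a homotopy trivialization of it. The result is transferred to the fixed point Floer cohomology of the square of the global monodromy, and then fed into a twisted open-closed string map. None of these steps occurs below. The later papers \cite{IV, IVhalf} reorganize the closed string theory, but keep the Floer cohomology of $E$ as the intermediate object.

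Closest to our construction is \cite{VI}, where for Lefschetz pencils, an additional natural transformation is obtained from discs meeting the divisor at infinity. The pole is a substitute for that intersection condition when no fibre at infinity is available. Similar conditions define the Borman-Sheridan class (see \cite{III}) and the log PSS map \cite{GP}. We treat planes in the way spheres are treated in \cite{HS}. The bimodules $\scrP_\pm$, and the strategy for Proposition \ref{th:diagonal}, are adapted from \cite{I}.

We expect $\Phi$ to agree with the composite from \cite{II}, but do not prove this. Section \ref{sec:example} shows that $\Phi$ is nonzero for the mirror of the projective line. The variant for pencils and larger $\epsilon$ \cite[Theorem 1.3]{II} is not considered here.

\begin{conventions}
No result of \cite{II} is used. We take for granted the foundations of exact Floer theory: Gromov-Floer compactness for curves in a compact set, generic transversality, gluing, consistent perturbation data, and signs from determinant lines \cite{book, MS, wendl}. Thimbles are contractible, so they admit orientations, Spin structures and, when relevant, gradings.
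\end{conventions}

\section{Floer cohomology}
This section fixes the geometric framework, and provides Floer-theoretic models for $\scrA$ and $\scrA^\vee[-n]$.

\subsection{Target spaces}
The conditions at infinity are those of \cite{II}, up to rescaling the base coordinate $y$.

\begin{setup} \label{th:target}
(i) Write $\omega = d\theta$ for the symplectic form on $E$, and $\omega_\bC$ for a constant area form on the base. Near $\partial E$, the fibration is the symplectic product of $\bC$ and a collar of $\partial M$. Over $\{|y| \geq 1\}$, with $y = e^{2\pi(p+iq)}$, it is
\begin{equation} \label{eq:torus}
\frac{[0,\infty) \times \bR \times M}{(p,q,x) \sim (p,q-1,\mu(x))}, \qquad \omega = \pi^*\omega_\bC + \omega_M.
\end{equation}
Here $\mu$ is exact, and is the identity near $\partial M$.

(ii) Attach a cone to every fibre, and call the outcome $\hat M$, $\hat E$. The radial coordinate is $\rho$, so that $\{\rho<1\}$ is the interior of $M$ or $E$. On the cone, fix an almost complex structure $J_M$ which is compatible, of contact type, and invariant under the Liouville flow. Fix a compatible almost complex structure $I$ on $\hat E$ which equals $i \times J_M$ near $\{\rho \geq 1\}$, and which over $\{|y| \geq 1\}$ is the sum of $i$ and a $p$-independent structure on the fibres.
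\end{setup}

Let $Q$ be the multiple of $|y|^2$ whose flow rotates the base anticlockwise with angular speed $\pi$. Functions on the base are tacitly pulled back to $\hat E$.

\subsection{Fixed point Floer cohomology}
Choose a function $h$ with
\begin{equation} \label{eq:h}
h(\rho) = \epsilon\rho \text{ near } \rho = 1, \qquad 0 < h' \leq \epsilon, \qquad h'(\rho) = O(\rho^{-2}).
\end{equation}
Then $h$ and its Hamiltonian vector field are bounded on the cone. Take a regular Floer datum $(H_q,J_q)$ on $\hat M$, with $(H_{q+1},J_{q+1}) = \mu^*(H_q,J_q)$, which equals $(h(\rho),J_M)$ near $\{\rho \geq 1\}$. The complex $\CF^*(\mu)$ is generated by the orbits $x$ of $X_{H}$ with $x(q) = \mu(x(q+1))$. Its differential counts solutions of
\begin{equation} \label{eq:floer}
\partial_p w + J_q(\partial_q w - X_{H_q}) = 0, \qquad w(p,q) = \mu(w(p,q+1)),
\end{equation}
with the input at $p = +\infty$. By the assumption on $\epsilon$, there are no orbits in the cone; this is the only use of that assumption. On the cone, $\rho \circ w$ obeys the maximum principle. Hence all trajectories lie in $M$, and the cohomology is $\HF^*(\mu,\epsilon)$.

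\subsection{Lagrangian Floer cohomology}
We use vanishing paths $\gamma_1,\dots,\gamma_m$ which are disjoint inside the unit disc, and outside it have the form $\{re^{i\alpha_j(r)} : r \geq 1\}$ with $|\alpha_j| < \pi/4$. We ask that $\alpha_j$ be a constant $\vartheta_j$ near $\{r \geq 2\}$, and that
\[
\alpha_1(1) < \cdots < \alpha_m(1), \qquad \vartheta_1 > \cdots > \vartheta_m.
\]
Let $L_1,\dots,L_m$ be the thimbles. Any basis with horizontal ends, as in \cite{II}, can be brought into this form by an isotopy followed by bending the ends far out. This does not change $\scrA$ up to quasi-isomorphism; for the bending, note that the polygons defining $\scrA$ stay over a fixed disc. Put
\[
Z = \{|y|<3,\ \rho<1\} \subset \hat E.
\]

\begin{setup} \label{th:data}
Let $S$ be a disc with boundary punctures, whose boundary components are labeled by thimbles. It comes with a one-form $\beta$ which vanishes near $\partial S$ and satisfies $d\beta \leq 0$. A perturbation datum consists of a family $J$ of compatible almost complex structures parametrized by $S$, and a one-form $K$ on $S$ with values in $C^\infty(\hat E)$, such that $K|\partial S$ vanishes on the boundary Lagrangians. We require that:
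\begin{itemize}
\item $J = I$ near $\hat E \setminus Z$;
\item $X_K = X_Q \otimes \beta$ near $\{|y| \geq 3\}$;
\item $K$ is pulled back from $\bC$ near $\{\rho \geq 1\}$.
\end{itemize}
Sufficiently far along each end, $(J,K)$ is a translation-invariant Floer datum. For families of surfaces, the data are chosen consistently with gluing.
\end{setup}

The equation for maps $u: S \to \hat E$ with these boundary conditions is
\begin{equation} \label{eq:cr}
(du - X_K)^{0,1} = 0.
\end{equation}
We always write $v = \pi \circ u$. Suppose that over some part of $\{|y| \geq 2\}$, the map $\pi$ is $J$-holomorphic, and $X_K$ is $\beta$ times a rotation with angular speed $\kappa(|y|) \geq 0$. There, $(d\log v - i\kappa\beta)^{0,1} = 0$. In a local holomorphic coordinate $s+it$, this gives
\begin{equation} \label{eq:laplace}
\Delta \log|v| \; ds \wedge dt = -d\big(\kappa(|v|)\beta\big), \qquad \partial_{\mathit{normal}} \log|v| = 0 \text{ on } \partial S.
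\end{equation}
The boundary condition holds because $\arg v$ is locally constant along $\partial S$, and $\beta$ vanishes nearby. Since $d\beta \leq 0$, the strong maximum principle applies to $\log|v|$.

On the strip-like ends, we will only use $\beta = 0$ with labels $i<j$, or a $\beta$ which rotates by $\pm\pi$. In both cases, all Hamiltonian chords lie in $Z$.

\begin{lemma} \label{th:confined}
Any solution of \eqref{eq:cr} which converges to chords over the ends is contained in $Z$.
\end{lemma}

\begin{proof}
By \eqref{eq:laplace} with $\kappa = \pi$, we have $|v|<3$. Near $\{\rho \geq 1\}$, the fibre component of $u$ is $J_M$-holomorphic, so the maximum principle gives $\rho<1$.
\end{proof}

To define $\scrA$, take $\beta = 0$, and $(J,K) = (I,0)$ outside a compact subset of $\{|y|<2,\ \rho<1\}$. Counting polygons gives an $A_\infty$-structure on $\bigoplus_{i<j} \CF^*(L_i,L_j)$, to which one adjoins strict units $e_1,\dots,e_m$.

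\subsection{Bimodules}
Fix a function $g \geq 0$ on $[0,1]$ which vanishes near the endpoints, with $g(1-t) = g(t)$ and $\int g = 1$. Consider the strip $\bR \times [0,1]$, with its output at $s = -\infty$, and with boundary punctures carrying inputs from $\scrA$. Equip it with
\begin{equation} \label{eq:beta}
\beta = \chi(s)\, g(t)\, dt, \qquad \chi' \leq 0.
\end{equation}
Taking $\chi = 1$ and counting solutions modulo translation defines a bimodule $\scrP_+$. Its summand $\scrP_+(L_i,L_j)$, for arbitrary $i$ and $j$, is the Floer complex for a Hamiltonian which performs a half-turn at infinity. Applying $(s,t) \mapsto (-s,1-t)$ to all surfaces and data yields a bimodule $\scrP_-$ with $\chi = -1$. This operation exchanges the two ends of the strip, so that
\begin{equation} \label{eq:dual}
\scrP_- \cong \scrP_+^\vee[-n].
\end{equation}

\begin{proposition} \label{th:diagonal}
There is a quasi-isomorphism of bimodules $c: \scrA \to \scrP_+$.
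\end{proposition}

\begin{proof}
Let $\chi = 1$ for $s \ll 0$ and $\chi = 0$ for $s \geq 0$, and fill in the end $s = +\infty$ by a boundary point. Counting solutions on this surface, with any number of boundary inputs, gives a degree $0$ Hochschild cocycle with coefficients in $\scrP_+$, as in \cite[Section 2.5]{I}. Let $c_i \in \scrP_+(L_i,L_i)$ be its constant terms. Up to sign, the linear term of the associated bimodule map $c$ sends $e_i$ to $c_i$, and $a \in \CF^*(L_i,L_j)$ to $\mu_{\scrP_+}^{1;1;0}(a;c_i)$. By gluing, the latter map is homotopic to the continuation map. We check that the linear term is a quasi-isomorphism, using a convenient Floer datum for each pair $(i,j)$.

Suppose that $i<j$. To the Floer datum used for $\scrA$, add $\beta$ times a radial Hamiltonian whose angular speed $\kappa \in [0,\pi]$ is $0$ for $|y| \leq 2$, and $\pi$ near $\{|y| \geq 3\}$. No new chords appear, since $0 < \vartheta_i + \kappa - \vartheta_j < 2\pi$. By \eqref{eq:laplace}, all Floer trajectories and continuation strips stay in $\{|y| \leq 2\}$, where the added term has no effect. Hence the continuation map is the identity.

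Suppose that $i>j$. Both $\alpha_i(1) - \alpha_j(1)$ and $\vartheta_i + \pi - \vartheta_j$ lie in $(0,2\pi)$. So there is a radial Hamiltonian, with $\kappa = 0$ on the unit disc and $\kappa = \pi$ near $\{|y| \geq 3\}$, such that $0 < \alpha_i + \kappa - \alpha_j < 2\pi$ for all $r \geq 1$. It has no chords, so $\scrP_+(L_i,L_j) = 0$.

Suppose that $i=j$. Take a function on $\bC$ which has positive derivative along $\gamma_i$, is $C^2$-small for $|y| \leq 2$, and is radial for $|y| \geq 1$, with speed in $(0,\pi]$ which becomes $\pi$ near $\{|y| \geq 3\}$. Its pullback to $L_i$ has a single critical point, a nondegenerate minimum, and this is the only chord. It remains to show that $[c_i] \neq 0$. Let $L'$ be the thimble of a path which meets $\gamma_i$ only at their common starting point, and ends on a ray slightly clockwise from it. Then $L_i \cap L'$ is a single transverse point. By the argument for $i<j$, the product with $c_i$ is injective on $\HF^*(L_i,L') \cong \bK$. Therefore $[c_i] \neq 0$.
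\end{proof}

\section{Poles at infinity}
We now introduce the moduli spaces which define $\Phi$, and prove the theorem.

\subsection{Geometric data}
In \eqref{eq:beta}, take $\chi = 1$ for $s \ll 0$, $\chi = 0$ near $s = 0$, and $\chi = -1$ for $s \gg 0$. Write $z = s+it$ and $z_* = i/2$. Fix a small closed disc $D$ around $z_*$, on which $\beta = 0$. Adding two points turns the strip into a closed disc $\bar S$. Because $\int d\beta = -2$, the Neumann problem
\begin{equation} \label{eq:green}
\Delta G\; ds \wedge dt = -\pi\, d\beta - 2\pi\, \delta_{z_*}, \qquad \partial_{\mathit{normal}}\, G = 0
\end{equation}
is solvable on $\bar S$. The function $G$ is continuous on $\bar S \setminus \{z_*\}$, and $G + \log|z-z_*|$ is harmonic near $z_*$. Normalize it by $\min G = 0$, and put
\[
R = 3 \sup_{\bar S \setminus D} e^G.
\]

\begin{setup} \label{th:pole-data}
(i) Over $\{|y| \geq 1\}$, choose a family $(H_{p,q},J_{p,q})$ with the same periodicity in $q$ as $(H_q,J_q)$. For $|y| \leq R+1$, it should consist of $H_{p,q} = 0$ and the fibre part of $I$. For $|y|$ greater than some $R'>R+1$, it should be $(H_q,J_q)$. Near $\{\rho \geq 1\}$, we ask that $J_{p,q} = J_M$, and that $H_{p,q}$ be $h(\rho)$ times a cutoff function of $p$. Define $\tilde I$ by modifying $I$ over $\{|y| \geq R+1\}$, so that
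\[
\tilde I\, \partial_p = \partial_q + X_{H_{p,q}}, \qquad \tilde I\,|\,T\hat M = J_{p,q}.
\]

(ii) Let $S$ be the strip with $k$ punctures on $\{t=0\}$ and $l$ punctures on $\{t=1\}$. We do not divide by translation, so these surfaces form a family of dimension $k+l$. Choose perturbation data as in Setup \ref{th:data}, with $\tilde I$ in place of $I$, and with compatibility required only over $\{|y| \leq R+1\}$. They should be consistent with those for $\scrP_+$ at $s = -\infty$, for $\scrP_-$ at $s = +\infty$, and for $\scrA$ at the other punctures. On $D$, we require $K = 0$ and $J = J_*$, where $J_*$ is one almost complex structure, the same for all surfaces and labels.
\end{setup}

The projection is still $\tilde I$-holomorphic over $\{|y| \geq 1\}$, so Lemma \ref{th:confined} remains valid. A section $(p,q) \mapsto (p,q,w(p,q))$ of \eqref{eq:torus} is $\tilde I$-holomorphic exactly if
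\begin{equation} \label{eq:continuation}
\partial_p w + J_{p,q}(\partial_q w - X_{H_{p,q}}) = 0.
\end{equation}

A {\em solution with a pole} is a solution $u: S \setminus \{z_*\} \to \hat E$ of \eqref{eq:cr}, converging to chords over the strip-like ends, such that
\begin{equation} \label{eq:pole}
v(z) = \frac{\lambda}{z-z_*} + O(1) \quad \text{for some } \lambda \in \bC^*.
\end{equation}
Then $v$ is a holomorphic coordinate near $z_*$, in which $u$ is a section $w$ solving \eqref{eq:floer}. We require $w$ to converge to a generator $x$ of $\CF^*(\mu)$. The residue $\lambda$ is not constrained.

In the coordinate $v$, the puncture $z_*$ is an ordinary Floer input. Equivalently, it is a positive puncture asymptotic to a simple nondegenerate orbit in the mapping torus \cite{wendl}. Fredholm theory, orientations, and gluing of Floer trajectories at $z_*$ are therefore the usual ones.

To compute the index, split the tangent bundle near $z_*$ into its vertical part and $\bC\,\partial_y$; this is also the splitting which defines the grading of $\mu$. In the vertical direction, the input contributes $-|x|$. In the horizontal direction, we allow functions with a simple pole, which contributes $2$. Compared with solutions that are smooth at $z_*$, the expected dimension thus changes by
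\begin{equation} \label{eq:index}
2 - |x|,
\end{equation}
understood modulo $2$ in the absence of $\bZ$-gradings.

\subsection{The compactness argument}
Fix the labels and all limits. The constants below are independent of the solution with a pole, and of the positions of the boundary punctures.

\begin{lemma} \label{th:base}
We have $|v| \leq 3e^G$. Moreover, $v$ maps $v^{-1}(\{R < |y| \leq \infty\}) \subset D$ biholomorphically onto $\{R < |y| \leq \infty\}$.
\end{lemma}

\begin{proof}
By \eqref{eq:laplace} and \eqref{eq:green}, $\log|v| - G$ is harmonic where $|v|>3$, and satisfies the Neumann condition there. By \eqref{eq:pole}, it extends harmonically over $z_*$. Wherever $|v| \leq 3$, which includes a neighbourhood of each boundary puncture and of both ends, it is at most $\log 3$. By the maximum principle, it is at most $\log 3$ everywhere.

In particular, $|v| \leq R$ outside the interior of $D$. So the restriction of $v$ in the statement is a proper holomorphic map. It has degree one, since there is a single simple pole.
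\end{proof}

Write $\psi: \{R < |y| \leq \infty\} \to D$ for the inverse map. Then $u \circ \psi$ is a section $w$ solving \eqref{eq:continuation}. Let $S' \subset S$ be the connected subsurface where $|v| \leq R+1$, and $\Gamma = \psi(\{|y| = R+1\})$ its inner boundary circle.

\begin{lemma} \label{th:energy}
The energies $\int_{S'} |du - X_K|^2$ and $\int_{\{|y| \geq R+1\}} |\partial_p w|^2\, dp\, dq$ are bounded.
\end{lemma}

\begin{proof}
By Stokes, the first energy, with the usual normalization, is $\int_\Gamma u^*\theta + O(1)$. The error consists of the actions of the chords and the curvature term of $K$. The latter is bounded, because over $\{|y| \leq R+1\}$, $K$ is determined by its values on a compact set.

The second energy is at most the action of $w|\Gamma$, minus that of $x$, plus $\int \sup |\partial_p H_{p,q}|\, dp\,dq$. This integral is finite because $h$ is bounded. Since $H_{p,q} = 0$ along $\Gamma$, the action of $w|\Gamma$ is $-\int_\Gamma u^*\theta$ up to a constant. Hence the sum of the two energies is bounded.
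\end{proof}

We will use the Monotonicity Lemma \cite[Proposition 4.3.1]{sikorav}. It concerns a manifold with a complete metric of bounded geometry, and an almost complex structure uniformly tamed by a bounded symplectic form. It says that a nonconstant pseudo-holomorphic curve through the centre of a ball of small radius $r$, and without boundary in that ball, has area at least $\mathit{const} \cdot r^2$ inside it.

\begin{lemma} \label{th:fibre}
The function $f = \max(\rho,1)^{1/2}$ is bounded along $u$.
\end{lemma}

\begin{proof}
The conical metric has bounded geometry, and $f$ is Lipschitz for it. Consider first $Y = \psi(\{R+1 \leq |y| \leq R'\})$. Since $X_{H_{p,q}}$ is bounded, $\tilde I$ is uniformly tamed by $\omega + C\pi^*\omega_\bC$ over $\{R < |y| < R'+1\}$, for large $C$. The area of $u$ over that annulus is bounded by Lemma \ref{th:energy}. By monotonicity, the number of disjoint balls of a fixed small radius centred on $u(Y)$ is bounded. As $Y$ is connected, $f(u(Y))$ is an interval of bounded length.

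On the part of $S'$ where $\rho>1$, the fibre component of $u$ is $J_M$-holomorphic, with area bounded by Lemma \ref{th:energy}. Since $S'$ is connected and $f = 1$ along $\partial S$, all values between $1$ and $\max_{S'} f(u)$ are attained. By monotonicity, each unit interval of such values, at distance at least $1$ from $\{1\} \cup f(u(Y))$, uses up a definite amount of area. So $f$ is bounded on $u(S')$. It is then bounded on $u(Y)$ too, because $\Gamma \subset S' \cap Y$.

Finally, over $\{|y| \geq R'\}$, the maximum principle for \eqref{eq:floer} applies.
\end{proof}

By a {\em plane} we mean a $J_*$-holomorphic map $u_1: \bC \to \hat E$ with $\pi(u_1(\zeta)) = \zeta + O(1)$, which converges at infinity to a generator of $\CF^*(\mu)$.

\begin{proposition} \label{th:limits}
Any sequence $u_\nu$ of solutions with a pole has a subsequence converging to a broken solution. Its non-principal pieces are polygons for $\scrA$, strips for $\scrP_\pm$, and Floer trajectories for $\mu$. Its principal piece is either
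\begin{itemize}
\item[(i)] a solution with a pole; or
\item[(ii)] a pair $(u_0,u_1)$, where $u_0$ solves \eqref{eq:cr} and is smooth at $z_*$, and $u_1$ is a plane with $u_1(0) = u_0(z_*)$.
\end{itemize}
\end{proposition}

\begin{proof}
Away from $z_*$, the preceding lemmas bound the image and the energy. Exactness excludes spheres and discs. So one has the usual convergence there, with polygons and strips breaking off. The sections $w_\nu$ converge, in the coordinates $(p,q)$, to a solution of \eqref{eq:continuation} followed by Floer trajectories. It remains to compare the coordinates $y$ and $z$.

The residues $\lambda_\nu$ are bounded by Lemma \ref{th:base}. The functions $(\psi_\nu - z_*)/\lambda_\nu = y^{-1} + O(y^{-2})$ are univalent on $\{R < |y| \leq \infty\}$. By Koebe's theorem \cite[Chapter 2]{duren}, such functions form a compact family, and are bounded by $C/|y|$ on $\{|y| \geq R+1\}$. We may therefore assume that they converge, and that $\lambda_\nu$ converges. If $\lim \lambda_\nu \neq 0$, then $\psi_\nu$ has a univalent limit, and we are in case (i).

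Suppose that $\lambda_\nu \to 0$. In the coordinate $\zeta = \lambda_\nu/(z-z_*)$, the Koebe bound says that
\[
|v_\nu| \leq \max(R+1,\, C|\zeta|).
\]
Hence the limit $u_0$ on $S \setminus \{z_*\}$ is bounded near $z_*$. Likewise, the rescaled maps converge on $\bC^*$ to a $J_*$-holomorphic map $u_1$ which is bounded near $\zeta = 0$. Both singularities are removable, since the energy is finite. At infinity, $u_1$ is the limit of the sections $w_\nu$, so it is a plane.

Consider the annuli joining a small circle around $\zeta = 0$ to a small circle around $z = z_*$. Their boundary loops have short images under $u_\nu$. By Stokes their area is small, and by monotonicity so is their diameter. Shrinking the circles gives $u_1(0) = u_0(z_*)$.
\end{proof}

\subsection{Moduli spaces}
The planes are disposed of by a dimension count.

\begin{proposition} \label{th:generic}
For generic data, the spaces of solutions with a pole are regular, and case (ii) of Proposition \ref{th:limits} does not occur for spaces of dimension at most $1$. The same holds for the parametrized spaces associated to generic paths of data.
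\end{proposition}

\begin{proof}
We first choose $J_*$. The projection of a plane has degree one over $\{|y|>R\}$. So the plane is not multiply covered, and its injective points are dense. If it meets $Z$, it has an injective point there, and $J_*$ can be varied freely on $Z$. For generic $J_*$, all planes meeting $Z$ are therefore regular. No others matter, since $u_0(z_*) \in Z$ by Lemma \ref{th:confined}.

Next, take a long compact piece of the end $s \ll 0$. By the energy bound, every solution, with or without a pole, comes close to a chord somewhere on that piece, and hence enters $Z$. There, $K$ can be varied freely. Proceeding by induction on $k+l$, a generic choice makes all spaces of solutions regular, and makes the evaluation $u_0 \mapsto u_0(z_*)$ transverse to $u_1 \mapsto u_1(0)$. The pairs in (ii) then form manifolds of the expected dimension.

Suppose that the $u_\nu$ lie in a space of dimension $d$, and that their limit is of type (ii). Fixing the residue lowers the index to $d-2$. For small fixed residue, the linearized problem is obtained by gluing those for $u_0$ and $u_1$ at the interior node, and those for the non-principal pieces along their ends. Each non-principal piece lowers the dimension by at least one more. By additivity of the index, $(u_0,u_1)$ belongs to a manifold of dimension at most $d-2$. This is impossible if $d \leq 1$. The argument is unchanged if a parameter is included.
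\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
By Propositions \ref{th:limits} and \ref{th:generic}, the zero-dimensional spaces of solutions with a pole at $x$ are finite. Their signed counts define maps
\[
\phi_x^{l;1;k}: \scrA^{\otimes l} \otimes \scrP_- \otimes \scrA^{\otimes k} \longrightarrow \scrP_+,
\]
which we set to zero if one of the inputs from $\scrA$ is a unit. By \eqref{eq:index}, these are the components of an element $\phi_x \in \hom_{[\scrA,\scrA]}(\scrP_-,\scrP_+)$ of degree $|x|-2$.

By the same propositions and gluing, the ends of the one-dimensional spaces correspond to broken solutions of type (i) with exactly one non-principal piece. Polygons for $\scrA$ and strips for $\scrP_\pm$ give the terms in the differential of $\phi_x$. Floer trajectories for $\mu$ give $\phi_{dx}$. So $x \mapsto \phi_x$ is a chain map.

By Proposition \ref{th:diagonal} and \eqref{eq:dual}, we have quasi-isomorphisms $c: \scrA \to \scrP_+$ and $c^\vee: \scrP_- \to \scrA^\vee[-n]$. Over a field, these are invertible up to homotopy. We define
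\[
\Phi([x]) = [c]^{-1} \circ [\phi_x] \circ [c^\vee]^{-1}.
\]

It remains to prove independence of the choices. Keep $\CF^*(\mu)$ and $\scrP_\pm$ fixed at first. Any two choices of the remaining data are joined by a path. If $\beta$ or $D$ varies, we begin by pushing the support of $H_{p,q}$ outwards, so that one value of $R$ serves throughout. The estimates are uniform along the path. By Proposition \ref{th:generic}, the parametrized spaces give a chain homotopy between the two maps $x \mapsto \phi_x$. Similarly, $[c]$ does not depend on the data on the half-planes.

To compare two Floer data for $\mu$, use a family $(H_{p,q},J_{p,q})$ which reaches the first datum, stays there on a $p$-interval of length $N$, and then follows a continuation datum to the second. By the previous paragraph, this computes the map for the second Floer datum. The estimates are uniform in $N$: the integral of $\sup|\partial_p H_{p,q}|$ is independent of $N$, and the maximum principle on the cone holds as soon as the first datum is reached. As $N \to \infty$, solutions break, and we obtain the continuation map followed by the map for the first datum.

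Finally, two choices of $\scrP_+$ are related by a continuation bimodule map, defined with $\chi = 1$. Gluing its strips to the output end, and their rotated copies to the input end, preserves the form \eqref{eq:beta} of $\beta$. The glued data are thus of the kind used to define $\phi_x$ and $c$. Hence the continuation maps intertwine $[\phi_x]$, $[c]$ and $[c^\vee]$, and $\Phi$ is unchanged.
\end{proof}

\section{An example\label{sec:example}}
We check that $\Phi$ can be nonzero; the proof of the theorem does not depend on this section. The idea of testing against a closed Lagrangian submanifold comes from the relation with disc counting in \cite{IIhalf, VI}. Let $\bK = \bZ/2$.

Take $E = \bC^*$, with a rotationally invariant area form, and reuse $(p,q)$ for the coordinates $\xi = e^{p+iq}$. As projection, take a multiple of $\xi + \xi^{-1}$, with the smaller summand cut off for large $|p|$. The fibre consists of two points, and $\mu$ is the identity. Let $x$ be the generator belonging to the end $p \to +\infty$. It has even degree.

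A basis of thimbles is $L_1 = \{q = 0\}$, $L_2 = \{q = \ell(p)\}$. Here $\ell$ is nonincreasing, satisfies $\ell(-p) = 2\pi - \ell(p)$, equals $\pi$ until the cutoff is complete, and is a small negative constant for $p \gg 0$. The thimbles meet transversally in two points: $a$, where $\ell = 0$, and $b$, where $\ell = 2\pi$.

\begin{proposition}
In this situation, $\Phi(x) \neq 0$.
\end{proposition}

\begin{proof}
Let $T = \{p = p_T\}$ with $p_T$ large, and choose $\theta$ so that $T$ is exact. Append $T$ to the list $(L_1,L_2)$, and enlarge $Z$ to contain it. The constructions of $\scrA$, $\scrP_\pm$ and $\phi = \phi_x$ extend to the longer list.

For $\scrP_\pm$, use the Hamiltonian vector field $\kappa(p)\partial_q$. We take $\kappa$ odd and nondecreasing, with $\kappa'(0)>0$, with $\kappa = \pi$ for $p \gg 0$, and with $0 < \ell + \kappa < 2\pi$. Then $\scrP_-(L_1,L_2) = 0$. The complexes $\CF^*(L_j,T)$, $\scrP_\pm(L_1,T)$ and $\scrP_-(L_1,L_1)$ have one generator each, called $z_j$, $z_\pm$ and $o$. All differentials that occur below vanish for parity reasons. Also $\phi^{0;1;0}(o) = 0$, since $o$ is odd and $\scrP_+(L_1,L_1)$ is even.

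Polygons on a surface are counted combinatorially \cite[Section 13]{book}. In the $(p,q)$-plane, each of $a$ and $b$ is the corner of one triangle with opposite side on $T$. There is also one quadrilateral with corner $b$: it lies above the graph of $\ell - 2\pi$, below that of $\min(0,-\kappa)$, and to the left of $T$. The analogous quadrilateral with corner $a$ has the wrong orientation. Hence
\begin{equation} \label{eq:polygons}
\mu^2(z_2,a+b) = 0, \qquad \mu_{\scrP_-}^{2;1;0}(z_2,a+b;o) = z_-.
\end{equation}

We claim that $\phi^{0;1;0}(z_-) = z_+$. This coefficient is independent of the perturbation data, so we may use the standard complex structure and no further inhomogeneous term. The equation for $\log u = p+iq$ is then $\partial_s p - \partial_t q + \chi g\kappa(p) = 0$, $\partial_t p + \partial_s q = 0$. It implies
\[
\Delta p = -\partial_s\big(\chi g\,\kappa(p)\big) - 2\pi\delta_{z_*}, \qquad \partial_t p|_{t=0} = 0, \qquad p|_{t=1} = p_T.
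\]
The Green function of this mixed boundary problem is positive, and has uniformly integrable gradient. Since $\chi g \kappa$ is bounded, $p \geq p_T - C$ with $C$ independent of $p_T$. For large $p_T$, it follows that $\kappa(p) = \pi$ along any solution. The problem is then linear, and has exactly one solution $p$ which is bounded over the ends; $q$ is recovered by integration. The homogeneous problem is invertible, so this solution is regular. This proves the claim.

With \eqref{eq:polygons}, the cocycle equation for $\phi$ on $(z_2,a+b;o)$ now reads
\[
\mu_{\scrP_+}^{1;1;0}\big(z_2;\, \phi^{1;1;0}(a+b;o)\big) = z_+.
\]
Suppose that $\phi$, restricted to $(L_1,L_2)$, were the coboundary of some $\eta$. Then $\phi^{1;1;0}(a+b;o) = \mu_{\scrP_+}^{1;1;0}(a+b;\eta^{0;1;0}(o))$. The product of this element with $z_2$ vanishes, by associativity and \eqref{eq:polygons}. This is a contradiction.
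\end{proof}

\end{document}
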